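# Stable-driven SDEs with critical Hölder drift: uniqueness holds only in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $dX=b(X)\,dt+dL$, where $L$ is a symmetric $\alpha$-stable process and $0<\alpha<1$. Uniqueness in law holds for Hölder drifts of exponent above $1-\alpha$, and can fail below that exponent. We settle the endpoint. On the line, every bounded $C^{1-\alpha}$ drift gives a unique strong solution. In every dimension $d\ge2$ there is a bounded $C^{1-\alpha}$ drift for which uniqueness in law fails from every starting point. This answers a question of G. Zhao. The construction also gives non-uniqueness for Cauchy noise with bounded measurable drift.

## 1. Introduction

Let $L$ be a non-degenerate symmetric $\alpha$-stable Lévy process in $\mathbb R^d$, for example the isotropic or the cylindrical one. We study

$$X_t=x+\int_0^t b(X_s)\,ds+L_t. \tag{1}$$

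Throughout, $0<\alpha\le1$ and $\beta=1-\alpha$. We write $\mathcal C^\beta$ for the bounded functions with finite Hölder seminorm $[\,\cdot\,]_\beta$. For $\beta=0$, it denotes the bounded Borel functions.

### Previous results

Let $\alpha<1$. Tanaka, Tsuchiya and Watanabe [TTW] identified the threshold $1-\alpha$ in 1974 and showed that uniqueness in law fails below it. Above it, uniqueness in law holds in every dimension [K, CZZ]. The recent Schauder theory of [LZ] also works strictly above the threshold.

At the threshold, the best result I know is due to Zhao [Z]. For a class of stable noises including the isotropic one, he proved uniqueness in law when the small-scale $C^{1-\alpha}$ seminorm of $b$ is sufficiently small. He asked whether uniqueness in law fails for some $b\in C^{1-\alpha}$ [Z, Remark 1.4(1)].

For $\alpha=1$, Chaudru de Raynal, Menozzi and Priola [CMP] proved uniqueness in law for bounded continuous drifts. The recent counterexamples of Hess-Childs and Rowan [HR] concern a different question, pathwise uniqueness for continuous noises.

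### New results

**Theorem 1.** *Let $d=1$, $0<\alpha<1$, $b\in\mathcal C^{1-\alpha}$ and $x\in\mathbb R$. For almost every path of $L$, equation (1) has exactly one solution, and this solution is adapted to $L$. In particular, strong existence, pathwise uniqueness and uniqueness in law hold.*

**Theorem 2.** *Let $0<\alpha\le1$.*

*(a) If $d\ge2$, there is $b\in\mathcal C^{1-\alpha}(\mathbb R^d;\mathbb R^d)$ such that, for every $x$ and every $T>0$, equation (1) has two weak solutions with different laws on $[0,T]$. If $d\ge3$, $b$ can be taken divergence-free.*

*(b) If $d\ge1$, there is a time-dependent drift $b\in\mathcal C^{1-\alpha}(\mathbb R^{1+d};\mathbb R^d)$ for which uniqueness in law on $[0,1]$ fails from every starting point. If $d\ge2$, $b$ can be taken divergence-free.*

Thus, for $\alpha<1$, equation (1) is weakly well-posed for all $b\in\mathcal C^{1-\alpha}$ if and only if $d=1$. For $\alpha=1$ and $d\ge2$, continuity in [CMP] cannot be replaced by measurability. We do not treat autonomous drifts when $\alpha=d=1$, or autonomous divergence-free drifts when $d=2$.

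### Method

Both proofs use the observation behind the Hölder estimate of Constantin and Wu [CW], which builds on Caffarelli and Vasseur [CV]. The seminorm $[b]_{1-\alpha}$ is invariant under the zoom $(x,t)\mapsto(\mu x,\mu^\alpha t)$. A gain at one scale can therefore be iterated through all scales with the same constants, however large the drift is. (Our $\alpha$ is $2\alpha$ in [CW].)

For Theorem 1 we iterate a diminishing-oscillation estimate for the product of the resolvent gradients of the drifts $b$ and $-b$. The extra ingredients are Melnikov's symmetrization, whose positivity for Riesz kernels of order $\alpha<1$ is due to Prat [P], and Widman's hole-filling device.

For Theorem 2 we iterate in the opposite direction: the ability to steer the process at one scale is passed to the next larger scale. Errors caused by the noise are absorbed by redundancy, as in von Neumann's reliable computation [vN]. The building blocks are a ratchet and alternating shear flows, both familiar devices. Non-uniqueness arising from infinitely many scales is in the spirit of Nadirashvili [N].

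## 2. Uniqueness on the line

In this section $0<\alpha<1$. After rescaling space, the Lévy measure is $\alpha|z|^{-1-\alpha}dz$. Let $\mathcal L$ be the generator of $L$, and put

$$\kappa(z)=\operatorname{sign}(z)|z|^{-\alpha},\qquad Af=\kappa*f.$$

The operator $A$ is antisymmetric on $L^1\cap L^\infty$. By Fubini's theorem, $\mathcal Lf=-Af'$ whenever $f\in C^1$ and $f'\in L^1\cap L^\infty$. We write $B_r=B_r(x)=[x-r,x+r]$ and $\rho(B)=\int_B\rho$.

### 2.1 Smooth drifts

Fix $\Phi(x)=\frac12+\frac1\pi\arctan x$ and $w=\Phi'$. Let $v$ be smooth, with $v$ and $v'$ bounded. Let $X^v_t(x)$ solve (1) with drift $v$, and set

$$u_v(x)=\int_0^\infty e^{-t}\,\mathbb E\,\Phi(X_t^v(x))\,dt .$$

**Lemma 3.** *The derivative $\rho_v=u_v'$ is a positive continuous probability density, bounded in terms of $\alpha$ and $\|v'\|_\infty$. It satisfies*

$$A\rho_v-v\rho_v=\Phi-u_v. \tag{2}$$

*For two such drifts $v$ and $\tilde v$,*

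$$\int w\,(u_{\tilde v}-u_v)=\int(\tilde v-v)\,\rho_{\tilde v}\,\rho_{-v}. \tag{3}$$

*Proof.* The map $x\mapsto X_t^v(x)$ is an increasing diffeomorphism of $\mathbb R$. Hence

$$g_t(x):=\partial_x\mathbb E\,\Phi(X^v_t(x))=\mathbb E\Big[w(X_t^v)\exp\int_0^tv'(X^v_s)\,ds\Big] \tag{4}$$

is a positive continuous probability density.

Let $\Lambda=\|v'\|_\infty$ and choose $r$ with $\lambda:=2r^{-\alpha}=\Lambda+1$. Jumps of size greater than $r$ occur at rate $\lambda$, and their law has density at most $\alpha r^{-1-\alpha}/\lambda$. Conditioning on the time of the first such jump gives

$$g_t(x)\le e^{(\Lambda-\lambda)t}+\alpha r^{-1-\alpha}\int_0^te^{(\Lambda-\lambda)s}\|g_{t-s}\|_{L^1}\,ds\le1+\alpha r^{-1-\alpha}.$$

So $\rho_v=\int_0^\infty e^{-t}g_t\,dt$ has the stated properties.

Since $L$ has finite variation, Itô's formula applies to the $C^1$ function $u_v$. Together with the Markov property it gives $u_v-vu_v'-\mathcal Lu_v=\Phi$, which is (2).

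The difference $D=u_{\tilde v}-u_v$ satisfies $D-vD'+AD'=(\tilde v-v)\rho_{\tilde v}$. Multiply by $\rho_{-v}$ and integrate. By antisymmetry and (2) for $-v$, the left side becomes

$$\int D\rho_{-v}-\int D'\,(\Phi-u_{-v})=\int Dw .$$

There are no boundary terms because $\Phi-u_{-v}$ vanishes at $\pm\infty$. ∎

The key estimate is the following.

**Proposition 4.** *If $[v]_\beta\le K$, there are $C,\theta>0$, depending only on $\alpha$ and $K$, such that*

$$v^2\rho_v\rho_{-v}\le C\min(1,|v|^{2\theta})\quad\text{on }\mathbb R.$$

In §§2.2–2.4 we fix such a $v$. All constants depend only on $\alpha$ and $K$. Write

$$\rho=\rho_v,\quad \sigma=\rho_{-v},\quad J=\Phi-u_v,\quad H=\Phi-u_{-v}.$$

Then $|J|,|H|\le1$ and

$$A\rho-J=v\rho,\qquad A\sigma-H=-v\sigma. \tag{5}$$

### 2.2 Diminishing oscillation

The Hölder bound in the next lemma is a one-dimensional version of the estimates of [CW] and Silvestre [S].

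**Lemma 5.** *If $0<R\le1$ and $|v(x)|\le R^\beta$, then*

$$\rho(B_R)\le C\rho(B_{3R}\setminus B_R). \tag{6}$$

*Moreover, $[u_v]_\eta\le C$ for some $\eta=\eta(\alpha,K)\in(0,1)$. The same statements hold for $\sigma$ and $u_{-v}$.*

*Proof.* Fix a nonzero $f_0\ge0$ in $C_c^\infty((2,3))$ and let $f=f_0((\cdot-x)/R)$. Multiplying (5) by $f'$ and integrating gives

$$\int\rho\,\mathcal Lf=\int v\rho f'+\int f(\rho-w)\le CR^{-\alpha}\rho(B_{3R}\setminus B_R).$$

Here we used $|v|\le CR^\beta$ on $B_{3R}$. On the other hand, $\mathcal Lf\ge cR^{-\alpha}$ on $B_R$, $\mathcal Lf\ge0$ off the support of $f$, and $\mathcal Lf\ge-CR^{-\alpha}$ everywhere. This proves (6).

It follows that $\rho(B_R)\le\frac C{C+1}\rho(B_{3R})$. The hypothesis $|v(x)|\le R^\beta$ persists as $R$ increases. Iteration therefore gives $\rho(B_R)\le CR^{\eta_0}$ under that hypothesis, for some $\eta_0>0$.

Now let $x$ be arbitrary, and let $R\le1$ satisfy $KR^{\beta/2}\le\frac12$. If $|v(x)|\le R^{\beta/2}$, then

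$$\rho(B_R)\le\rho(B_{\sqrt R})\le CR^{\eta_0/2}.$$

Otherwise $|v|\ge\frac12R^{\beta/2}$ on $B_R$, and (5) gives

$$\tfrac12R^{\beta/2}\rho(B_R)\le\int_{B_R}(1+|\kappa|*\rho)\le CR^\beta .$$

Since $u_v'=\rho$ and $0\le u_v\le1$, the Hölder bound follows. ∎

### 2.3 A three-point identity

Define

$$p(x,y,z)=\kappa(x-y)\kappa(x-z)+\kappa(y-x)\kappa(y-z)+\kappa(z-x)\kappa(z-y).$$

Suppose the three points have diameter $\Delta$ and consecutive gaps $t\Delta$ and $(1-t)\Delta$. Then

$$p=\Delta^{-2\alpha}\psi(t),\qquad\psi(t)=\frac{t^\alpha+(1-t)^\alpha-1}{t^\alpha(1-t)^\alpha}.$$

The function $\psi$ is positive on $(0,1)$ and symmetric about $\frac12$. Near $0$ it equals $(1-t)^{-\alpha}(1-t^\beta g(t))$, where $g(t)=(1-(1-t)^\alpha)/t$ is smooth. So $\psi$ extends to a strictly positive $C^\beta$ function on $[0,1]$.

Put $d_x=\max(|y-x|,|z-x|)$, so that $d_x\le\Delta\le2d_x$. Both gaps are Lipschitz functions of $x$. Therefore

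$$c\,d_x^{-2\alpha}\le p(x,y,z)\le C\,d_x^{-2\alpha}, \tag{7}$$

$$|p(x,y,z)-p(x',y,z)|\le C\Big(\frac{|x-x'|}{d_x}\Big)^\beta d_x^{-2\alpha}\quad\text{if }|x-x'|\le d_x/4. \tag{8}$$

Let $W(x)=\iint p(x,y,z)\rho(y)\sigma(z)\,dy\,dz\ge0$.

**Lemma 6.** *The function $G=W+v^2\rho\sigma$ satisfies $0\le G\le3$ and $[G]_{\eta_1}\le C$ for some $\eta_1=\eta_1(\alpha,K)>0$.*

*Proof.* All integrals below converge absolutely, since $\rho,\sigma\in L^1\cap L^\infty$. Integrating the three terms of $p$ gives

$$W=A\rho\,A\sigma-A(\rho A\sigma+\sigma A\rho).$$

By (5),

$$\rho A\sigma+\sigma A\rho=\rho H+\sigma J,\qquad(A\rho-J)(A\sigma-H)=-v^2\rho\sigma .$$

Hence $G=-JH+Q_1+Q_2$, where

$$Q_1(x)=\int\kappa(x-z)\,(J(x)-J(z))\,\sigma(z)\,dz$$

and $Q_2$ is the same expression with $(H,\rho)$ in place of $(J,\sigma)$.

Since $u_v$ is increasing,

$$\kappa(x-z)(J(x)-J(z))\le|x-z|^{-\alpha}|\Phi(x)-\Phi(z)|\le1.$$

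So $Q_1\le1$. Likewise $Q_2\le1$, and thus $G\le3$. By (7) it follows that

$$\rho(B_r)\,\sigma(B_r)\le Cr^{2\alpha}\quad\text{for all }x\text{ and }r. \tag{9}$$

The functions $J$ and $H$ are $\eta$-Hölder by Lemma 5. By symmetry it remains to treat $Q_1$. A dyadic decomposition and (9) give

$$\int_{B_r}\frac{|J(x)-J(z)|}{|x-z|^\alpha}\,\sigma(z)\,dz\le r^\beta+C\sum_{j\ge0}\frac{\rho(B_{2^{-j}r})\,\sigma(B_{2^{-j}r})}{(2^{-j}r)^\alpha}\le C(r^\beta+r^\alpha).$$

Let $h=|x-x'|\le1$ and $r=2h^{\eta/4}\ge2h$. Since $B_r(x)\subset B_{2r}(x')$, the region $z\in B_r(x)$ contributes at most $C(r^\beta+r^\alpha)$ to $|Q_1(x)-Q_1(x')|$. Its complement contributes at most

$$C(h^\eta r^{-\alpha}+hr^{-1-\alpha})\le Ch^{\eta/2}.$$

So we may take $\eta_1=\eta\min(\alpha,\beta)/4$. ∎

### 2.4 Proof of Proposition 4

Since $v^2\rho\sigma\le3$, we may fix $x$ with $0<|v(x)|<1$. Put $r_0=|v(x)|^{1/\beta}$ and define

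$$\mathcal T(r)=\iint_{d_x>r}(r/d_x)^\beta\,d_x^{-2\alpha}\rho(y)\sigma(z)\,dy\,dz,$$

$$\Psi(r)=(v^2\rho\sigma)(x)+\iint\min\{1,(r/d_x)^\beta\}\,d_x^{-2\alpha}\rho(y)\sigma(z)\,dy\,dz .$$

By (7) and Lemma 6, $\Psi\le C$. Also $\Psi$ is locally Lipschitz on $(0,\infty)$, and $r\Psi'(r)=\beta\mathcal T(r)$.

Let $r_0\le r\le1$. Split $W=W_{\rm in}+W_{\rm out}$ according to whether $(y,z)$ lies in the fixed set $B_r(x)^2$.

Let $M$ be the Hardy–Littlewood maximal operator. By its weak $(1,1)$ inequality there is $x'\in B_{r/4}$ with

$$M(\rho1_{B_r})(x')\le C\rho(B_r)/r,\qquad M(\sigma1_{B_r})(x')\le C\sigma(B_r)/r .$$

By continuity, $\rho(x')$ and $\sigma(x')$ satisfy the same bounds. Also $|v(x')|\le Cr^\beta$. Use (7) and sum over dyadic values of $d_{x'}\le2r$. The sum converges because $\alpha<1$, and we get

$$(v^2\rho\sigma)(x')+W_{\rm in}(x')\le Cr^{-2\alpha}\rho(B_r)\sigma(B_r).$$

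By (6), the right side is at most

$$Cr^{-2\alpha}\rho(B_{3r}\setminus B_r)\,\sigma(B_r)\le C\mathcal T(r).$$

By (8), $|W_{\rm out}(x)-W_{\rm out}(x')|\le C\mathcal T(r)$. By Lemma 6, $|G(x)-G(x')|\le Cr^{\eta_1}$. Combining these bounds,

$$(v^2\rho\sigma)(x)+W_{\rm in}(x)\le C\mathcal T(r)+Cr^{\eta_1}.$$

With (7), this yields

$$\Psi(r)\le C_1\big(r\Psi'(r)+r^{\eta_1}\big)\qquad(r_0\le r\le1).$$

Set $\gamma=\min(1/C_1,\eta_1/2)$. Then $(r^{-\gamma}\Psi)'\ge-r^{\eta_1-\gamma-1}$. Integrating from $r_0$ to $1$ gives

$$(v^2\rho\sigma)(x)\le\Psi(r_0)\le Cr_0^\gamma=C|v(x)|^{\gamma/\beta}.\qquad∎$$

### 2.5 Proof of Theorem 1

Let $K=[b]_\beta$, and fix an odd integer $n\ge3$ with $1/n\le\theta(\alpha,K)$. For every smooth drift $v$ as above with $[v]_\beta\le K$, Proposition 4 gives $|v|^{1-1/n}\sqrt{\rho_v\rho_{-v}}\le C$. Since $\int\sqrt{\rho_v\rho_{-v}}\le1$, we obtain

$$\int|v|^{1-1/n}\rho_v\rho_{-v}\le C. \tag{10}$$

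We now join a drift below $b$ to a drift above $b$ by a path adapted to the weight in (10). Let

$$\tau(a)=\int_0^a\frac{t^{n-1}}{1+t^{n-1}}\,dt .$$

Then $|\tau(a)-a|\le2$, $\ 0\le\tau'(a)\le\min(1,|a|)^{n-1}$, and $|\tau(a)|\ge\min(1,|a|)^n/(2n)$. In particular $\tau'\le1$ and $\tau'\le2n|\tau|^{1-1/n}$.

For $0<\delta<1$, choose a mollification $b_\delta$ of $b$ with $\|b_\delta-b\|_\infty\le\delta$. Set

$$v_s=\delta\,\tau(b_\delta/\delta+s),\qquad-3\le s\le3 .$$

Then

$$[v_s]_\beta\le K,\qquad v_{-3}\le b\le v_3,\qquad0\le\partial_sv_s\le2n\,\delta^{1/n}|v_s|^{1-1/n}.$$

For fixed $\delta$, the densities $\rho_{v_s}$ are uniformly bounded by Lemma 3. They are pointwise continuous in $s$ by (4). Hence (3), dominated convergence and (10) give

$$\frac d{ds}\int w\,u_{v_s}=\int(\partial_sv_s)\,\rho_{v_s}\rho_{-v_s}\le C\delta^{1/n}.$$

Thus $\int w\,(u_{v_3}-u_{v_{-3}})\le C\delta^{1/n}$.

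Write $X^{\pm,\delta}=X^{v_{\pm3}}(x)$. For every path of $L$, Peano's theorem applied to $X-L$ provides a solution of (1). Since $v_{\pm3}$ are Lipschitz and $v_{-3}\le b\le v_3$, Gronwall's inequality shows that every solution satisfies

$$X^{-,\delta}\le X\le X^{+,\delta}. \tag{11}$$

The functions $u_{v_3}-u_{v_{-3}}$ are therefore nonnegative. By Lemma 5 they are Hölder continuous uniformly in $\delta$. Since they tend to $0$ in $L^1(w\,dx)$, they tend to $0$ at every point.

Fix $x$, and choose $\delta_j\to0$ along which their values at $x$ are summable. Then, almost surely,

$$\Phi(X^{+,\delta_j}_t)-\Phi(X^{-,\delta_j}_t)\to0\quad\text{for a.e. }t.$$

On this event, (11) shows that every solution satisfies $X_t=\lim_jX_t^{+,\delta_j}$ for a.e. $t$. The differences $X^{+,\delta_j}-X$ are uniformly Lipschitz in $t$, so the limit holds for all $t$. Hence the solution is unique, and it is a limit of processes adapted to $L$. ∎

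## 3. Non-uniqueness

Now $0<\alpha\le1$. The notation of this section is independent of Section 2. Fix

$$N=150,\qquad q=10^{-5},\qquad\ell=q^{1/\alpha}\le q,\qquad p=N^{-2}.$$

We construct a field $V(s,y)$ on $\mathbb R\times\mathbb R^m$. The variable $s$ is a clock. It will be either time or the first coordinate of the solution.

### 3.1 Two designs

Each design consists of a dimension $m$, a number of stages $n$ dividing $N$, an orthogonal involution $P$, diffeomorphisms $h_1,\dots,h_n$ of $\mathbb R^m$, and two disjoint closed sets $\Gamma^\pm\subset\mathbb R^m\times\mathbb R^m$.

**Design A (ratchet).** Take $m=1$, $n=5$ and $P=\mathrm{Id}$. Choose a smooth odd function $h$ with

$$h'>0,\qquad h(y+1)=h(y)+1,\qquad h(\ell)\ge\tfrac12-\ell .$$

It fixes every point of $\frac12\mathbb Z$, so $|h(y)-y|\le\frac12$. Put

$$h_j(y)=\tfrac j2+h(y-\tfrac j2),\qquad\Gamma^\pm=\{(y,\bar y):\pm(\bar y-y)\ge1\}.$$

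**Design B (shears).** Take $m=2$, $n=N$ and $P(y_1,y_2)=(y_2,y_1)$. Choose a smooth $1$-periodic $g$ with $|g|\le1$, such that $g=\pm1$ within distance $\frac18$ of $\pm\frac14+\mathbb Z$. Put

$$h_j(y)=\big(y_1+N^{-1}g(y_2/\ell),\,y_2\big),\qquad\Gamma^\pm=\{(y,\bar y):\operatorname{dist}(\bar y_1,\pm\tfrac14+\mathbb Z)\le\tfrac18\}.$$

### 3.2 The field

Divide $[\frac14,\frac34]$ into $2n$ equal intervals. In the interior of each odd-numbered interval, place $N/n$ disjoint closed intervals of length $3q$. This is possible because $12Nq<1$. List these from left to right as $[a_i-q,a_i+2q]$, $1\le i\le N$. Those in the $(2j-1)$-th interval form *stage $j$*.

Let $\chi_j$ be smooth and nondecreasing from $0$ to $1$, with $\chi_j'\le8n$ and $\chi_j'$ supported inside the $2j$-th interval. On that interval define $U$ by

$$U\big(s,(1-\chi_j(s))y+\chi_j(s)h_j(y)\big)=\chi_j'(s)\,(h_j(y)-y).$$

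Set $U=0$ for all other $s$. Then $U$ is smooth and periodic in $y$, and $|U|\le20$. Its flow across the $2j$-th interval is $h_j$. In Design B, $\operatorname{div}_yU=0$.

Define $V_0=0$ and

$$V_{k+1}(s,y)=U(s,y)+\frac\ell q\sum_{i=1}^NP\,V_k\Big(\frac{s-a_i}q,\frac{Py}\ell\Big). \tag{12}$$

Each $V_k$ is Lipschitz, bounded by $20$, and supported in $\{\frac14\le s\le\frac34\}$. The terms of (12) have disjoint supports in $s$.

The images of $[0,1]$ under $k$-fold compositions of the maps $s\mapsto a_i+qs$ are called *blocks of level $k$*. The difference $V_{k+1}-V_k$ is the sum, over the blocks $[a,a+q^k]$ of level $k$, of the fields

$$\ell^{k\beta}P^k\,U\big((s-a)/q^k,\;P^ky/\ell^k\big). \tag{13}$$

Here we used $\ell/q=\ell^\beta$. The fields (13), over all blocks of all levels, have disjoint supports. Let $V=\lim_kV_k$ be their sum.

The field (13) is bounded by $20\ell^{k\beta}$. Since $q\ge\ell$, its Lipschitz constant in $(s,y)$ is at most $C\ell^{k(\beta-1)}$. Its $C^\beta$ seminorm is therefore bounded independently of $k$. This is the critical scale invariance. At most two of the fields (13) contribute to any increment of $V$, so

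$$V\in\mathcal C^\beta(\mathbb R^{1+m};\mathbb R^m).$$

In Design B, $\operatorname{div}_yV=0$.

Let $E_k$ be the union of the blocks of level $k$. These compact sets decrease, and $|E_k|=(Nq)^k\to0$. For $j\ge k$ and $s\notin E_k$ we have $V_j=V_k=V$. The set $E_\infty=\bigcap_kE_k$ has Lebesgue measure zero.

### 3.3 Steering with a vanishing control

Let $\Lambda$ be the Lipschitz constant of $U$, and put

$$\delta=\frac{\ell\,e^{-\Lambda}}{(N+1)(1+\Lambda)}.$$

Call a Lévy process $Z=(\xi,\zeta)$ in $\mathbb R\times\mathbb R^m$ *quiet* if

$$\mathbb P\Big(\sup_{t\le T}|Z_t|>\delta T^{1/\alpha}\Big)\le\frac p2\quad\text{for all }T>0.$$

By self-similarity, a small enough multiple of any symmetric $\alpha$-stable process, degenerate or not, is quiet.

Consider the controlled system

$$S_t=s+t+\xi_t,\qquad Y_t=y+\int_0^t\big(V_k(S_r,Y_r)+c_r\big)\,dr+\zeta_t. \tag{14}$$

We call $k$ its depth. A *rule* specifies the control $c_t$, $0\le t\le1$, as a Borel function of $t$, $s$, $y$ and the path of $Z$ up to time $t$. Since $V_k$ is Lipschitz, (14) has a unique solution for each bounded rule and each path.

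**Lemma 7.** *For every $k\ge0$ and each sign $\omega$, there is a rule with*

$$|c_t|\le2,\qquad\int_0^1|c_t|\,dt\le2(N\ell)^k,$$

*such that, for every quiet $Z$, every $|s|\le\frac18$ and every $y$,*

$$\mathbb P\big((y,Y_1)\notin\Gamma^\omega\big)\le p .$$

*Proof.* All rules are set to zero when $|s|>\frac18$. Let

$$\mathcal G=\Big\{\sup_{t\le1}|Z_t|\le\delta\Big\},$$

so that $\mathbb P(\mathcal G^c)\le p/2$.

For $k=0$ use a constant control. In Design A take $c=2\omega$. In Design B take $c=(a,0)$, where $a\in[0,1)$ and $y_1+a\in\omega/4+\mathbb Z$. Both succeed on $\mathcal G$.

Assume the lemma holds at depth $k$. We construct the rule at depth $k+1$.

*Step 1: the rule.* Choose signs $\omega_1,\dots,\omega_N$. In Design A let all $\omega_i=\omega$. In Design B choose them as Borel functions of $y$ so that

$$\operatorname{dist}\Big(y_1+\frac1N\sum_i\omega_i,\ \frac\omega4+\mathbb Z\Big)\le\frac1N. \tag{15}$$

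This is possible because the averages form a grid of spacing $2/N$ in $[-1,1]$.

Put $t_i=a_i-s$. The intervals $[t_i,t_i+q]$ are disjoint and lie in $(0,1)$. We call them *calls*. The $N+1$ complementary intervals in $[0,1]$ are *gaps*. For call $i$, define the rescaled data

$$s'=\frac{\xi_{t_i}}q,\qquad y'=\frac{PY_{t_i}}\ell,\qquad Z'_t=\Big(\frac{\xi_{t_i+qt}-\xi_{t_i}}q,\ \frac{P(\zeta_{t_i+qt}-\zeta_{t_i})}\ell\Big).$$

The process $Z'$ is independent of the past at time $t_i$. It is quiet because $\ell=q^{1/\alpha}\le q$.

Let $c'$ be the depth-$k$ rule for the sign $\omega_i$, applied to $(s',y',Z')$. During call $i$ set $c_{t_i+qt}=(\ell/q)Pc'_t$. In the gaps set $c=0$. The bounds on $c$ follow from the induction hypothesis.

*Step 2: at most one call fails.* Say that call $i$ *fails* if $|s'|\le\frac18$ and the solution $Y'$ of the depth-$k$ system with data $(s',y',Z',c')$ has $(y',Y_1')\notin\Gamma^{\omega_i}$. This event is determined by time $t_i+q$. Its conditional probability given the past at $t_i$ is at most $p$.

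Any two given calls therefore both fail with probability at most $p^2$. Hence

$$\mathbb P(\mathcal G^c\text{ occurs or at least two calls fail})\le\frac p2+\binom N2p^2\le p .$$

It remains to show that $(y,Y_1)\in\Gamma^\omega$ whenever $\mathcal G$ occurs and at most one call fails.

*Step 3: the motion on $\mathcal G$.* On $\mathcal G$ the clock differs from $s+t$ by at most $\delta<q/8$. In particular $|s'|\le\frac18$ at every call.

During call $i$ the clock stays in $[a_i-q,a_i+2q]$, where only the $i$-th summand of (12) acts. Thus $PY_{t_i+qt}/\ell=Y'_t$. Whether or not it fails, each call displaces $Y$ by at most

$$20\ell+2\ell+2\delta\le23\ell .$$

During the gaps only $U$ acts. Without noise, the gap following the last call of stage $j$ would apply $h_j$, and every other gap would apply the identity. By Gronwall's inequality, the noise changes the outcome of each gap, given its starting point, by at most

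$$(1+\Lambda)e^\Lambda\delta=\ell/(N+1).$$

*Step 4: Design A.* All the $h_j$ are odd, so it suffices to treat $\omega=+$. Choose $z_1\in\frac12+\mathbb Z$ with $z_1\le y<z_1+1$, and put $z_j=z_1+(j-1)/2\in\frac j2+\mathbb Z$. We claim that $Y\ge z_j-2\ell$ at the start of the first call of stage $j$. This holds for $j=1$.

Assume it holds for $j$. At least $29$ of the $30$ calls in stage $j$ move $Y$ to the right by at least $\ell$. So at the end of the last of these calls,

$$Y\ge z_j-2\ell+29\ell-23\ell-\ell\ge z_j+\ell .$$

The map $h_j$ is increasing and $h_j(z_j+\ell)\ge z_{j+1}-\ell$. Hence $Y\ge z_{j+1}-2\ell$ after the next gap, which proves the claim. After five stages,

$$Y_1\ge z_1+\tfrac52-2\ell\ge y+1 .$$

*Step 5: Design B.* If call $i$ does not fail, it ends at a point whose second coordinate, divided by $\ell$, is within $\frac18$ of $\omega_i/4+\mathbb Z$. The map $h_i$ then adds exactly $\omega_i/N$ to the first coordinate. After a failed call, this increment is wrong by at most $2/N$.

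Adding all errors and using (15), the first coordinate of $Y_1$ is within

$$\frac3N+23N\ell+\ell<\frac18$$

of $\omega/4+\mathbb Z$. ∎

### 3.4 Proof of Theorem 2

Use Design A for the general statements and Design B for the divergence-free ones.

For (a), let $Z=(\xi,\zeta)$ be the first $1+m$ coordinates of $\varepsilon L$. For (b), let $\xi=0$ and let $\zeta$ be the first $m$ coordinates of $\varepsilon L$. Fix $\varepsilon>0$ so that $Z$ is quiet. Any remaining coordinates are given zero drift. It suffices to prove non-uniqueness in law for

$$S_t=s+t+\xi_t,\qquad Y_t=y+\int_0^tV(S_r,Y_r)\,dr+\zeta_t. \tag{16}$$

Indeed, dividing by $\varepsilon$ gives an equation driven by $L$. In (a) its drift is $\varepsilon^{-1}B(\varepsilon x)$, where $B=(1,V,0)$. In (b), with $s=0$, its drift is $\varepsilon^{-1}B(t,\varepsilon x)$, where $B=(V,0)$. These drifts belong to $\mathcal C^\beta$ and are divergence-free in Design B.

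*Passage to the limit.* Suppose $Y^k$ solves (14) at depth $k$ on $[0,\infty)$. Assume its control is adapted, with $|c^k|\le2$ and $\int_0^\infty|c^k|\,dt\le e_k$ for deterministic $e_k\to0$.

The paths $D^k=Y^k-\zeta$ start at $y$ and are $22$-Lipschitz. So $(D^k,L)$ is tight, for the locally uniform topology on the first factor and the Skorokhod topology on the second. Let $(D,L)$ be a subsequential limit in law, and put $Y=D+\zeta$.

Since $L$ has no fixed times of discontinuity, the finite-dimensional distributions converge. In particular, the increments of $L$ after time $t$ remain independent of the past of $(D,L)$ up to time $t$.

By Skorokhod's representation we may assume almost sure convergence. Then $(S^k_t,Y^k_t)\to(S_t,Y_t)$ for a.e. $t$, where $S^k$ is the clock of the $k$-th copy.

Either $\xi=0$, or $\xi_t$ has a density for each $t>0$. In both cases, almost surely $S_t\notin E_\infty$ for a.e. $t$. Near a point $(s,y)$ with $s\notin E_\infty$, the field $V$ is continuous and equals $V_k$ for all large $k$. By dominated convergence, $(S,Y)$ satisfies (16). It is thus a weak solution.

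*Proof of (b).* Take $s=0$ and any $y$. Use the rules of Lemma 7 on $[0,1]$, and zero control afterwards. Since $N\ell<1$, the limit procedure gives a weak solution $Y^\omega$ for each sign $\omega$. The sets $\Gamma^\omega$ are closed, so

$$\mathbb P\big((y,Y_1^\omega)\in\Gamma^\omega\big)\ge1-p>\tfrac12 .$$

Since $\Gamma^+\cap\Gamma^-=\emptyset$, the two laws differ.

*Proof of (a).* Fix any $(s,y)$ and $T>0$. Choose a block $[a,a+q^i]$ of some level $i$ with $q^i\le T/2$. The event

$$\mathcal E=\{|S_{T/2}-a|\le q^i/8\}$$

depends only on the noise. It has positive probability, because $\xi_{T/2}$ has an everywhere positive density.

Let $k\ge i$. By (12), for clock values in $[a-q^i,a+2q^i]$ the field $V_k$ is the rescaled copy of $V_{k-i}$ associated with this block. On the time interval $[T/2,T/2+q^i]$, apply the depth-$(k-i)$ rule for the sign $\omega$. Rescale it as in Step 1, with $(q^i,\ell^i,P^i)$ in place of $(q,\ell,P)$ and with $s'=(S_{T/2}-a)/q^i$. Use zero control at all other times.

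Condition on $\mathcal E$. The rescaled noise exceeds $\delta$ with probability at most $p/2$. When it does not, the clock stays in $[a-q^i,a+2q^i]$, and the rescaled path coincides with the depth-$(k-i)$ solution. That solution misses its target with probability at most $p$. Hence the event

$$\mathcal E^\omega=\mathcal E\cap\Big\{\big(\ell^{-i}P^iY_{T/2},\ \ell^{-i}P^iY_{T/2+q^i}\big)\in\Gamma^\omega\Big\}$$

has probability at least $(1-2p)\,\mathbb P(\mathcal E)$.

This event is a closed condition on the positions at two fixed times, so the bound passes to the limit $k\to\infty$. For each sign $\omega$ we obtain a weak solution of (16) under which $\mathcal E^\omega$ has probability greater than $\frac12\mathbb P(\mathcal E)$. The events $\mathcal E^+$ and $\mathcal E^-$ are disjoint subsets of $\mathcal E$, and $\mathbb P(\mathcal E)$ is the same for both solutions. So the two laws on $[0,T]$ differ. ∎
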